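# Regularity of weak foliations for thermostats: holomorphic differentials, affine connections and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain classified the Anosov thermostats of degree at most two in the velocity whose two weak foliations are $C^{1,1}$. We extend this in three directions.

- The thermostat of a non-zero holomorphic differential of any degree $m\ge3$ has no $C^{1,1}$ weak foliation. This settles the even case left open by Mettler and Paternain.
- An Anosov affine connection on a closed oriented surface has a $C^{1,1}$ weak foliation if and only if it is projectively equivalent to a hyperbolic metric.
- For every Anosov thermostat we find the optimal regularity that forces a weak foliation to be smooth.

## 1. Introduction

Let $(M,g)$ be a closed connected oriented surface with curvature $K$ and unit circle bundle $SM$. Let $X$ be the geodesic vector field, $V$ the generator of the rotations of the fibres, and $H=[V,X]$. For real $\lambda\in C^\infty(SM)$, the *thermostat* $\phi$ is the flow of $F=X+\lambda V$.

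We always assume that $\phi$ is Anosov. We call it *dissipative* if it preserves no smooth volume. The regularity of a weak foliation $\mathcal F^s$ or $\mathcal F^u$ means that of its tangent plane field (see Remark 10 for the other convention). *Somewhere $C^{1,1}$* means $C^{1,1}$ on some non-empty open set.

### Previous results

**Degree at most two.** Let $\lambda=f+\langle\mathbf e,iv\rangle$, with $f$ a function and $\mathbf e$ a vector field on $M$. Theorem A of Paternain [P] says that both weak foliations are $C^{1,1}$ if and only if
$$\mathbf e=-\nabla U,\qquad e^{-2U}g\text{ has constant curvature},\qquad e^{U}f\text{ is constant}\tag{A}$$
for some function $U$. This extends work of Ghys [G2] and Hurder–Katok [HK]. Theorem B of [P] treats a single weak foliation. Theorem C allows a quadratic term in $\lambda$, but needs both foliations. The proofs use the inequality $gv(\mathcal F)\le4\pi^2\chi(M)$ for the Godbillon–Vey invariant. From degree three on, terms of the wrong sign appear in the formula for $gv$.

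**Holomorphic differentials.** Let $A$ be a differential of degree $m\ge2$, and put
$$\lambda=\operatorname{Im}A(v,\dots,v),\qquad\text{where}\qquad\bar\partial A=0,\quad K=-1+(m-1)|A|^2.\tag{V}$$
Here $|A|=|A(v,\dots,v)|$ for a unit vector $v$. Every holomorphic differential on a Riemann surface of genus at least two determines a unique conformal metric solving (V). Mettler and Paternain proved that the flow is Anosov, that $K<0$, and that the flow is dissipative if $A\neq0$ [MP1, Theorem 5.1, Lemma 5.2, Theorem 5.5].

For $m=2$ both weak foliations are smooth [P], and Cekić and Paternain [CP] showed that all quasi-Fuchsian flows arise in this way. For $m\ge3$, Mettler and Paternain asked whether a $C^2$ weak foliation forces $A=0$. They proved this for odd $m$, using reversibility of the flow [MP1, Theorem 7.1].

**Affine connections.** The unparametrised geodesics of a connection $\nabla^g+S$ are the projected orbits of the thermostat with $\lambda=-\langle S(v,v),iv\rangle$; see [MP2]. We call the connection Anosov if this flow is Anosov. Changing $g$ only changes the time parametrisation. Rigidity was known for Levi-Civita connections [G2], for Weyl connections [P, Corollary 2], and for convex flat projective structures (Benzécri and Benoist; see [MP1, §7]).

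### New results

**Theorem 1.** *Let $\phi$ be given by (V), with $m\ge3$ and $A\ne0$. Then neither weak foliation is somewhere $C^{1,1}$.*

*Moreover, put $n=m-1$. If a weak foliation $\mathcal F$ is $C^{1,\nu}$ with $\nu>1/2$, so that $gv(\mathcal F)$ is defined, then*
$$gv(\mathcal F)\ \ge\ 4\pi^2\chi(M)+\frac{\pi(2n^2-3)}{3n}\int_M|A|^2\,d\mathrm{vol}_g .$$

This answers the question of Mettler and Paternain in all degrees. The inequality goes in the opposite direction to the one in [P].

**Theorem 2.** *An Anosov affine connection on $M$ has a weak foliation that is somewhere $C^{1,1}$ if and only if its unparametrised geodesics are those of a hyperbolic metric. In that case both weak foliations are $C^\infty$.*

This extends the case $f=0$ of Theorem A from Weyl connections to all affine connections. No flatness or compatibility with a conformal structure is assumed.

The same method gives the one-foliation version of Theorem C. Write $\theta(x,v)=\langle\mathbf e,v\rangle$, so that $V\theta=\langle \mathbf e,iv\rangle$.

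**Theorem 3.** *Let $\lambda=f+V\theta+q$, where $q$ is a traceless quadratic form. Some weak foliation is somewhere $C^{1,1}$ if and only if there is $h\in C^\infty(M)$ with*
$$h^2+f^2+K-\operatorname{div}\mathbf e=q^2+\tfrac14(Vq)^2,$$
$$Xh-h\theta-Hf+fV\theta+\tfrac12XVq-Hq+\tfrac12\theta Vq-qV\theta=0 .$$

For a closed orbit $\gamma$, let $e^{\chi^u(\gamma)}$ and $e^{-\chi^s(\gamma)}$ be the unstable and stable multipliers. Set
$$\nu_s=\inf_\gamma\frac{\chi^s(\gamma)}{\chi^u(\gamma)},\qquad\nu_u=\inf_\gamma\frac{\chi^u(\gamma)}{\chi^s(\gamma)} .$$

**Theorem 4.** *Let $\lambda$ be arbitrary, let $*\in\{s,u\}$, and suppose that $\mathcal F^*$ is not $C^\infty$.*

*(a) If $\phi$ is dissipative, then $0<\nu_*<1$ and $\mathcal F^*$ is $C^{1,\nu_*}$. For $\nu>\nu_*$ it is not $C^{1,\nu}$ on any non-empty open set.*

*(b) If $\phi$ preserves a smooth volume, then $T\mathcal F^*$ is twice differentiable at no point.*

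*In particular, a weak foliation that is somewhere $C^{1,1}$ is $C^\infty$.*

Regularity below a bunching exponent, and its generic sharpness, are due to Hasselblatt [Ha]. Global rigidity in the volume-preserving case is in [HK]. Theorem 4 shows that the smooth case is the only exception to sharpness. In Theorem 1, for example, the exact exponents are $\nu_s,\nu_u<1$. We also obtain the sharp form of Theorem A.

**Corollary 5.** *Let $\lambda=f+\langle\mathbf e,iv\rangle$ and suppose that (A) fails. If $\mathbf e$ is a gradient, then neither weak bundle is twice differentiable at any point. Otherwise, at least one $\mathcal F^*$ is exactly $C^{1,\nu_*}$ on every non-empty open set, with $\nu_*<1$.*

*Proof.* In the first case $\phi$ is a time change of a magnetic flow, so it preserves a volume. Neither weak foliation is smooth, by [P, Corollary 1]. In the second case $\phi$ is dissipative [DP], and some weak foliation is not smooth, by Theorem A. Apply Theorem 4. ∎

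We do not classify smooth weak foliations for every polynomial $\lambda$. For example, a cubic term together with a magnetic term is not covered.

Theorem 4 is proved in §5, independently of §§3–4. By its last sentence, in §§3–4 we may replace "somewhere $C^{1,1}$" by "$C^\infty$".

## 2. Background

The coframe $\alpha,\beta,\psi$ dual to $X,H,V$ satisfies
$$d\alpha=\psi\wedge\beta,\qquad d\beta=-\psi\wedge\alpha,\qquad d\psi=-K\alpha\wedge\beta .$$
Equivalently, $[V,X]=H$, $[V,H]=-X$ and $[X,H]=KV$. Integrals and $L^2$ norms of functions refer to the volume $\alpha\wedge\beta\wedge\psi$. The fields $X,H,V$ are divergence free, $\operatorname{div}F=V\lambda$, and $\int_{SM}K=4\pi^2\chi(M)$.

By [G1], $M$ has genus at least two and $\phi$ is transitive. Hence closed orbits are dense and every weak leaf is dense. The weak bundles are $C^1$ [Ha] and transverse to $V$ [DP]. So they are spanned by $F$ and $H+r^{s,u}V$, where $r^s,r^u$ are $C^1$ functions that are nowhere equal.

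For any $C^1$ function $r$,
$$[F,H+rV]=-\lambda F-r(H+rV)+\mathcal R(r)V,$$
where
$$\mathcal R(r)=Fr+r(r-V\lambda)+K-H\lambda+\lambda^2.\tag{1}$$
Thus the plane field spanned by $F$ and $H+rV$ is invariant exactly when $\mathcal R(r)=0$. In that case $d\phi_t$ multiplies $H+rV$, modulo $F$, by $\exp\int_0^tr\circ\phi_{t'}\,dt'$.

The only $C^1$ solutions of $\mathcal R(r)=0$ are $r^s$ and $r^u$. Indeed, invariance forces $r\in\{r^s,r^u\}$ at periodic points, these points are dense, and $SM$ is connected.

If a smooth foliation is defined by a 1-form $\sigma$ and $d\sigma=\eta\wedge\sigma$, its Godbillon–Vey invariant is $gv=\int\eta\wedge d\eta$. Hurder and Katok [HK] extend this to $C^{1,\nu}$ foliations with $\nu>1/2$. The extension is computed by approximating $\eta$ by smooth forms in $C^{\nu'}$, where $1/2<\nu'<\nu$.

We use the following theorem of Ghys [G3]. *A $C^\infty$ orientation-preserving action on the circle of the fundamental group of a closed surface of genus at least two, with Euler number $\pm\chi$, is $C^\infty$ conjugate to a cocompact Fuchsian action.*

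Let $\Gamma$ be the deck group of the universal cover $\widetilde M$, and let $\mathbb D$ be the unit disc.

**Lemma 6.** *Suppose that a weak foliation $\mathcal F$ is $C^\infty$. Then there are a faithful, discrete, cocompact representation $\rho:\Gamma\to\operatorname{Aut}(\mathbb D)$ and a smooth map $\zeta:S\widetilde M\to\partial\mathbb D$ such that:*

- *$\zeta$ is constant on the lifted leaves;*
- *$\zeta\circ\gamma=\rho(\gamma)\circ\zeta$ for all $\gamma\in\Gamma$;*
- *$\zeta$ is an orientation-preserving diffeomorphism on each fibre.*

*Moreover, $gv(\mathcal F)=4\pi^2\chi(M)$.*

*Proof.* Since $\mathcal F$ is transverse to the compact fibres, it makes $SM$ a flat circle bundle with Euler number $\chi(M)$. Let $\zeta$ be the projection along leaves onto one fibre, followed by the conjugacy in Ghys's theorem and, if necessary, by complex conjugation.

The foliated bundle is thus smoothly isomorphic to the unit tangent bundle of $\mathbb D/\rho(\Gamma)$ with its weak stable foliation. The isomorphism preserves the orientation of the fibres. Comparing Euler numbers, it also preserves that of the base. For a hyperbolic surface, $gv=4\pi^2\chi(M)$ [HK, P]. ∎

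## 3. Proof of Theorem 1

Let $n=m-1\ge2$ and write $A(v,\dots,v)=b+ia$, so that $\lambda=a$. Then
$$Va=mb,\quad Vb=-ma,\quad Xb=Ha,\quad Xa=-Hb,\quad K=-1+n(a^2+b^2).\tag{2}$$
In [P], $gv$ is computed using the transversal $V$. We use instead the transversal $Y=H+bV$.

**Step 1: an adapted coframe.** Put
$$\omega=b\alpha-a\beta,\qquad\omega^*=a\alpha+b\beta,\qquad\tau=\psi-\omega^* .$$
The coframe $\alpha,\beta,\tau$ is dual to $F,Y,V$ and defines the same volume form. From (2),
$$d\omega=-n\,\psi\wedge\omega^*,\qquad d\omega^*=n\,\psi\wedge\omega,\qquad\omega\wedge\omega^*=|A|^2\alpha\wedge\beta .$$
Therefore
$$\begin{aligned}d\alpha&=\tau\wedge\beta+a\,\alpha\wedge\beta,&d\beta&=\alpha\wedge\tau+b\,\alpha\wedge\beta,\\ d\tau&=\alpha\wedge\beta+n\,\omega\wedge\tau,&d\omega&=-n\,\tau\wedge\omega^*.\end{aligned}\tag{3}$$

**Step 2: $Y$ is transverse to $\mathcal F$.** Let $r\in\{r^s,r^u\}$ correspond to $\mathcal F$, and put $h=r-b$. By (1) and (2),
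$$Fh=1-h^2+(n-1)bh .$$
So $Fh=1$ at every zero of $h$. If $h$ had a zero, it would change sign along the orbit of that zero, and hence along a nearby closed orbit. On that closed orbit it would have a zero with $Fh\le0$, which is impossible.

Thus $k=1/h$ is a $C^1$ function of constant sign, and
$$Fk=1-k^2-(n-1)bk.\tag{4}$$
At a minimum of $|k|$ we have $Fk=0$. Since $K<0$ gives $|b|\le n^{-1/2}$, at that point
$$|k^{-1}-k|=(n-1)|b|\le n^{1/2}-n^{-1/2}.$$
Hence
$$k^2\ge1/n\quad\text{on }SM.\tag{5}$$
Also, since $\operatorname{div}F=(n+1)b$, every $u\in C^1(SM)$ satisfies
$$\int Fu=-(n+1)\int bu.\tag{6}$$

**Step 3: a formula for $gv$.** Assume that $\mathcal F$ is $C^{1,\nu}$ with $\nu>1/2$. It is defined by $\sigma=\beta-k\tau$. By (3),
$$d\sigma=(b-k)\,\alpha\wedge\beta+(1-Fk-nbk)\,\alpha\wedge\tau+(nak-Yk)\,\beta\wedge\tau .$$
Using (4), we get $d\sigma=\eta\wedge\sigma$ with
$$\eta=\omega-k\alpha+p\tau,\qquad p=Yk-(n-1)ak .$$

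The bilinear form $Q(\xi,\xi')=\int\xi\wedge d\xi'$ is symmetric. For arbitrary smooth functions $k$ and $p$, (3) gives
$$Q(\omega,\omega)=n\int|A|^2,\qquad Q(k\alpha,k\alpha)=-\int k^2,\qquad Q(p\tau,p\tau)=\int p^2,$$
$$Q(k\alpha,\omega)=n\int bk,\qquad Q(p\tau,\omega)=0,\qquad Q(p\tau,k\alpha)=\int p\,(ak-Yk).$$
By approximation these formulas also hold for our $k\in C^{1,\nu}$ and $p\in C^\nu$. Since $Yk-ak=p+(n-2)ak$,
$$gv(\mathcal F)=\int\Big(n|A|^2-k^2-2nbk+3p^2+2(n-2)\,p\,ak\Big).$$

Put $D=gv(\mathcal F)-4\pi^2\chi(M)$. We have $4\pi^2\chi(M)=\int(n|A|^2-1)$. By (4) and (6),
$$\int(1-k^2-2nbk)=\int\big(Fk-(n+1)bk\big)=2\int Fk .$$
Hence
$$D=3\|p\|^2+2(n-2)\langle p,ak\rangle+2\int Fk.\tag{7}$$

**Step 4: completing the square.** The field $aY-bF=aH-bX$ has divergence $Ha-Xb=0$. Applying it to $k^2/2$ and integrating gives
$$\int ak\,Yk=\int bk\,Fk .$$
Multiply by $n-1$. On the left substitute $Yk=p+(n-1)ak$, and on the right substitute $(n-1)bk=1-k^2-Fk$. This gives
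$$\int Fk=(n-1)\langle p,ak\rangle+(n-1)^2\|ak\|^2+\|Fk\|^2+\int k^2Fk .$$
Inserting this into (7),
$$D=3\|p\|^2+(4n-6)\langle p,ak\rangle+2(n-1)^2\|ak\|^2+2\|Fk\|^2+2\int k^2Fk .$$
Since $p+\frac{2n-3}{3}ak=Yk-\frac n3ak$, we obtain
$$D=3\Big\|Yk-\frac n3ak\Big\|^2+\frac{2n^2-3}{3}\|ak\|^2+2\|Fk\|^2+2\int k^2Fk.\tag{8}$$

**Step 5: the last term is non-negative.** For real $j>0$ put
$$G_j=\operatorname{sgn}(k)|k|^j,\qquad I(j)=\int|k|^{j-1}(k^2-1).$$
The function $I$ is non-decreasing, because $(k^2-1)\log|k|\ge0$. By (4),
$$FG_j=j|k|^{j-1}(1-k^2)-j(n-1)bG_j .$$
Integrating and using (6),
$$\big(n+1-j(n-1)\big)\int bG_j=j\,I(j).\tag{9}$$
At $j_0=(n+1)/(n-1)$ the left side vanishes, so $I(j_0)=0$. Thus $I(j)\le0$ for $j<j_0$, and $I(j)\ge0$ for $j>j_0$.

In both cases (9) gives $\int bG_j\le0$. By continuity this also holds at $j_0$. Taking $j=3$ and using (6) again,
$$\int k^2Fk=\frac13\int F(k^3)=-\frac{n+1}{3}\int bk^3\ \ge\ 0 .$$

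**Conclusion.** By (8), Step 5 and (5),
$$D\ \ge\ \frac{2n^2-3}{3n}\|a\|^2=\frac{\pi(2n^2-3)}{3n}\int_M|A|^2\,d\mathrm{vol}_g>0 .$$
This is the stated inequality. If $\mathcal F$ were $C^\infty$, Lemma 6 would give $D=0$, a contradiction. ∎

## 4. Proofs of Theorems 2 and 3

Write $u=\sum_ku_k$, with $Vu_k=iku_k$, for the fibrewise Fourier expansion of a function on $S\widetilde M$. Let $\Pi u=\sum_{k<0}u_k$. Let $\mathcal H$ be the space of smooth functions on $S\widetilde M$ whose $X,H,V$-derivatives of orders $0$, $1$ and $2$ are square integrable.

We shall show that certain first integrals built from $\zeta$ have no negative modes. The idea that smooth conjugacies preserve fibrewise holomorphic first integrals comes from [GLP] and [EC], which use invariant distributions for $\lambda$ of degree at most one. Here we use smooth first integrals on the universal cover.

**Lemma 7.** *If $w\in\mathcal H$ and $Fw$ has only the modes $-1,0,1$, then $Vw=0$.*

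*Proof.* We recall the Pestov identity of [DP]. Put
$$Z=[V,F]=H+(V\lambda)V,\qquad\mathbb K=K-H\lambda+\lambda^2+FV\lambda .$$
Then $\operatorname{div}Z=V^2\lambda$, and
$$[V,Z]=-F+(\lambda+V^2\lambda)V,\qquad[F,Z]=-\lambda F-(V\lambda)Z+\mathbb KV .$$
For real $u\in C_c^\infty(S\widetilde M)$, integration by parts gives
$$\langle VFu,Zu\rangle=\|Fu\|^2+\langle ZFu-\lambda Fu,Vu\rangle,$$
$$\langle FVu,Zu\rangle=-\langle FZu+(V\lambda)Zu,Vu\rangle .$$
Adding these and using $Zu=VFu-FVu$,
$$\|VFu\|^2-\|Fu\|^2=\|FVu\|^2-\langle\mathbb KVu,Vu\rangle .$$
For $r\in\{r^s,r^u\}$, the equation $\mathcal R(r)=0$ reads $F(r-V\lambda)+r(r-V\lambda)=-\mathbb K$. One more integration by parts then yields
$$\|VFu\|^2-\|Fu\|^2=\|FVu-(r-V\lambda)Vu\|^2.\tag{10}$$

Since $S\widetilde M$ covers a compact manifold, all coefficients are bounded, and there are exhausting cutoff functions with uniformly bounded derivatives. So (10) holds for all real $u\in\mathcal H$.

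Let $u$ be the real or imaginary part of $w$. The hypothesis makes the left side of (10) non-positive. Hence $FVu=(r-V\lambda)Vu$ for both $r=r^s$ and $r=r^u$. Subtracting gives $Vu=0$. ∎

**Lemma 8.** *For $\zeta$ as in Lemma 6, both $\Pi\zeta$ and $\Pi(\zeta^2)$ belong to $\mathcal H$.*

*Proof.* Choose a closed disc $\Delta\subset\widetilde M$ whose $\Gamma$-translates cover $\widetilde M$. Over $\Delta$ use a fibre angle $t$ with $V=\partial_t$. Write $\zeta=e^{i\Phi(x,t)}$, where $\partial_t\Phi\ge c>0$.

For $k,l\ge1$, the $(-k)$-th Fourier coefficient of $\zeta^l$ is
$$\frac1{2\pi}\int_0^{2\pi}e^{i(l\Phi+kt)}\,dt .$$
The $t$-derivative of the phase is at least $c'(k+l)$, and all derivatives of the phase are $O(k+l)$. By repeated integration by parts, this coefficient and its $x$-derivatives are $O((k+l)^{-N})$ for every $N$. Therefore
$$\sum_{l\ge1}(l+1)\,\|\Pi(\zeta^l)\|_{C^2(S\Delta)}<\infty.\tag{11}$$

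For $\gamma\in\Gamma$ put $\epsilon_\gamma=1-|\rho(\gamma)(0)|^2$. Up to a rotation, $\rho(\gamma)$ has the form
$$\frac{z+z_0}{1+\bar z_0z}=z_0+\epsilon_\gamma\sum_{l\ge1}(-\bar z_0)^{l-1}z^l .$$
So for $j=1,2$ we have $(\rho(\gamma)(z))^j=\sum_{l\ge0}c_lz^l$, with $|c_l|\le(l+1)\epsilon_\gamma$ for $l\ge1$. The operator $\Pi$ kills constants and commutes with $\Gamma$. Equivariance and (11) now give
$$\|\Pi(\zeta^j)\circ\gamma\|_{C^2(S\Delta)}=\Big\|\sum_{l\ge1}c_l\,\Pi(\zeta^l)\Big\|_{C^2(S\Delta)}\le C\epsilon_\gamma .$$

Hyperbolic discs of a small fixed radius about the points $\rho(\gamma)(0)$ are disjoint, and their Euclidean areas are comparable to $\epsilon_\gamma^2$. So $\sum_\gamma\epsilon_\gamma^2<\infty$. Since $\Gamma$ preserves $X,H,V$ and the volume, the lemma follows. ∎

### Proof of Theorem 2

Suppose that the geodesics are those of a hyperbolic metric. Then radial projection is a smooth orbit equivalence with its geodesic flow, so both weak foliations are smooth.

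Conversely, let a weak foliation $\mathcal F$ be smooth, and take $\zeta$ from Lemma 6. The function $\lambda$ is a cubic form in $v$, so its modes are $\pm1,\pm3$. The flip $\iota(x,v)=(x,-v)$ therefore satisfies $\iota_*F=-F$ and exchanges the weak foliations. Thus $\zeta'=\zeta\circ\iota$ is a submersion which is constant on the leaves of the other weak foliation. In particular $F\zeta=F\zeta'=0$.

**Step 1: $\zeta+\zeta'$ and $\zeta\zeta'$ have no negative modes.** Let $u=\zeta^j+\zeta'^j$ with $j\in\{1,2\}$. Then $Fu=0$, $u$ has only even modes, and $\Pi u\in\mathcal H$ by Lemma 8.

The operator $F$ shifts modes by $\pm1$ and $\pm3$. The shifts by $\pm3$ come from $\lambda V$, which kills the mode $0$. Since $\Pi u$ has modes $\le-2$, the function $F\Pi u$ has modes $\le1$. Since $u-\Pi u$ has modes $0,2,4,\dots$, the function $F(u-\Pi u)$ has modes $\ge-1$.

These two functions add up to zero, so $F\Pi u$ has modes in $\{-1,0,1\}$. Lemma 7 gives $V\Pi u=0$, and hence $\Pi u=0$. Finally,
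$$2\zeta\zeta'=(\zeta+\zeta')^2-(\zeta^2+\zeta'^2).$$

**Step 2: the chords are concurrent.** This passage from holomorphic discs to lines is in the spirit of LeBrun and Mason [LM].

Fix $x\in\widetilde M$, with fibre angle $t$. By Step 1, the even functions $s=\zeta+\zeta'$ and $p=\zeta\zeta'$ are boundary values of holomorphic functions of $e^{2it}$. In this variable $p$ has modulus one and winding number one. So $p$ is an automorphism of the disc, and we may expand $s=\sum_{l\ge0}c_lp^l$.

On the circle $\bar s=s/p$. Comparing coefficients gives $c_1=\bar c_0$, and $c_l=0$ for $l\ge2$. Writing $c(x)=c_0$, we have
$$\zeta+\zeta'=c+\bar c\,\zeta\zeta'.\tag{12}$$
Equation (12) says that $c(x)$ lies on the Euclidean line through the distinct points $\zeta(x,v)$ and $\zeta(x,-v)$, for every $v$.

The chords corresponding to $v$ and $iv$ have interlaced endpoints, so they cross transversally inside $\mathbb D$. Hence $c(x)\in\mathbb D$, and $c$ is smooth.

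Regard $\mathbb D$ as the Klein model of the hyperbolic plane. Chords are then geodesics, and $\rho(\Gamma)$ acts by the isometries extending its action on the circle. Being the common point of the chords, $c$ is equivariant.

**Step 3: $c$ is a local diffeomorphism.** Differentiate (12) along $\xi=H+rV\in T\mathcal F$. This vector projects to $iv$, and $\xi\zeta=0$, so
$$(1-\bar c\zeta)\,\xi\zeta'=dc(iv)+\overline{dc(iv)}\,\zeta\zeta' .$$
The left side is non-zero, because $|c|<1$ and $\xi$ is transverse to the other weak foliation. So $dc(iv)\neq0$ for every $v$.

The pull-back of the Klein metric by $c$ therefore descends to a hyperbolic metric $g_0$ on $M$. Along an orbit of $\phi$ both $\zeta$ and $\zeta'$ are constant, so $c$ maps the projected orbit into a chord. Hence the geodesics of the connection are the unparametrised geodesics of $g_0$. ∎

### Proof of Theorem 3

For $h\in C^\infty(M)$ put $r=h-\theta+\frac12Vq$. Then
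$$r-V\lambda=h-\tfrac12Vq,\qquad\lambda+Vr=f-q,\qquad X\theta+HV\theta=\operatorname{div}\mathbf e .$$
Substitute these into $\mathcal R(r)=Xr-H\lambda+K+\lambda(\lambda+Vr)+r(r-V\lambda)$. The result is
$$\begin{aligned}\mathcal R(r)={}&\Big[h^2+f^2+K-\operatorname{div}\mathbf e-q^2-\tfrac14(Vq)^2\Big]\\&+\Big[Xh-h\theta-Hf+fV\theta+\tfrac12XVq-Hq+\tfrac12\theta Vq-qV\theta\Big].\end{aligned}$$
The first bracket is even in $v$ and the second is odd. So the two equations of the theorem together are equivalent to $\mathcal R(r)=0$. If they hold, then $r$ equals $r^s$ or $r^u$ by §2, and that weak foliation is smooth.

Conversely, let $\mathcal F$ be smooth, with corresponding function $r$. It suffices to show that $r$ has the form above.

Now $F$ shifts modes by at most $2$, and the shifts by $\pm2$ kill the mode $0$. So $F\Pi\zeta=-F(\zeta-\Pi\zeta)$ has modes in $\{-1,0,1\}$. By Lemmas 7 and 8, $\Pi\zeta=0$. Having modulus one and degree one, $\zeta$ is on each fibre a Möbius function of $e^{it}$.

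Let $\tilde e_1,\tilde e_2$ be the horizontal lifts of a local oriented orthonormal frame, with $t$ measured from the first vector. Then $X-iH=e^{it}(\tilde e_1-i\tilde e_2)$. Differentiating a family of Möbius maps shows that each $\tilde e_j\zeta/V\zeta$ has only the modes $-1,0,1$. Since $F\zeta=(H+rV)\zeta=0$, the function
$$\lambda-ir=-\frac{(X-iH)\zeta}{V\zeta}$$
has no negative modes.

Thus $r_k=-i\lambda_k$ for $k<0$. As $r$ and $\lambda$ are real, $r_k=i\lambda_k$ for $k>0$. This says that $r=r_0-\theta+\frac12Vq$. ∎

## 5. Proof of Theorem 4

The argument is a renormalisation along unstable leaves. It is related to the templates of Tsujii and Zhang [TZ], to their use for strong bundles in [GLR], and to the propagation of regularity in [LP]. We treat $\mathcal F^s$; for $\mathcal F^u$, reverse time.

We use standard shadowing and distortion facts [KH]. We also use Journé's lemma [J]: *a function that is uniformly $C^{l,\nu}$ along two transverse continuous foliations with uniformly smooth leaves is $C^{l,\nu}$, for $l\ge1$ and $0<\nu<1$.* The function $r^s$ is uniformly smooth along weak stable leaves. So it suffices to study it along strong unstable leaves.

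### A linear equation

Let $E$ be a unit vector field spanning the strong unstable bundle, which is oriented by $H+r^uV$. Write $x+s$ for the point at signed arclength $s$ from $x\in SM$ on its strong unstable leaf. Put $I_R(x)=\{x+s:|s|\le R\}$ and $J_t=|d\phi_t(E)|$, so that
$$E(u\circ\phi_t)=J_t\,(Eu)\circ\phi_t.\tag{13}$$
Let $C_u^\infty$ be the space of functions $u$ for which all $E^lu$, $l\ge0$, exist and are continuous on $SM$. By the unstable manifold theorem it contains $r^u$, $J_t$ and all smooth functions.

Put $z=1/(r^u-r^s)$. Subtracting the two Riccati equations gives
$$Fz=(r^u+r^s-V\lambda)z=(2r^u-V\lambda)z-1.\tag{14}$$
Define
$$W_t=\exp\Big(-\int_0^t(2r^u-V\lambda)\circ\phi_{t'}\,dt'\Big),\qquad B_t=\int_0^tW_{t'}\,dt' .$$
Both functions lie in $C_u^\infty$, and (14) integrates to
$$z=B_t+W_t\cdot z\circ\phi_t.\tag{15}$$
By (14), $2r^u-V\lambda=r^u-r^s+F\log|z|$. Hence, uniformly on $SM$ and in $t\ge0$,
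$$W_t\asymp\exp\int_0^t(r^s-r^u)\circ\phi_{t'}\,dt',\qquad J_t\asymp\exp\int_0^tr^u\circ\phi_{t'}\,dt'.\tag{16}$$
Since $r^s=r^u-1/z$, the functions $r^s$ and $z$ have the same regularity along strong unstable leaves.

**Lemma 9.** *Suppose that there are a point $x$ and a polynomial $P$ such that, for every $R>0$,*
$$\sup_{|s|\le R/J_t(x)}|z(x+s)-P(s)|=o(W_t(x))\qquad\text{as }t\to\infty.$$
*Then $\mathcal F^s$ is $C^\infty$.*

*Proof.* Fix $T$ with $J_T\ge2$ everywhere, and let $x_j=\phi_{jT}(x)$. Define smooth functions $f_j$ on the strong unstable leaf of $x_j$ by
$$f_0(x+s)=P(s),\qquad f_{j+1}\circ\phi_T=(f_j-B_T)/W_T .$$
By (15), $(f_j-z)\circ\phi_{jT}=(f_0-z)/W_{jT}$.

Fix $R\ge1$. By bounded distortion, the segment $\phi_{-jT}I_R(x_j)$ has length at most $C_R/J_{jT}(x)$, and $W_{jT}$ varies on it by a factor of at most $C_R$. The hypothesis therefore gives
$$\sup_{I_R(x_j)}|f_j-z|\to0.\tag{17}$$

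Let $N_{j,l}=\sup_{I_R(x_j)}|E^lf_j|$. By (13),
$$(E^lf_{j+1})\circ\phi_T=(J_T^{-1}E)^l\big((f_j-B_T)/W_T\big).$$
The coefficient of $E^lf_j$ on the right is $J_T^{-l}W_T^{-1}$, which is at most $1/4$ for all large $l$. Also $\phi_{-T}I_R(x_{j+1})\subset I_R(x_j)$. For such $l$ we get
$$N_{j+1,l}\le\tfrac14N_{j,l}+C_l\Big(1+\sum_{i<l}N_{j,i}\Big)\le\tfrac12N_{j,l}+C_l'(1+N_{j,0}).$$
The second step is the interpolation inequality on intervals of length at least $2$. The constants do not depend on $R$.

Together with (17), this gives $\limsup_jN_{j,l}\le D_l$, with $D_l$ independent of $R$. By interpolation the same holds for every $l$.

Let $\Omega$ be the set of limit points of $(x_j)$. It is non-empty, and $\phi_T\Omega=\Omega$. By (17) and the Arzelà–Ascoli theorem, $z$ is smooth on the whole strong unstable leaf of each point of $\Omega$, with $|E^lz|\le D_l$.

By (15), the same holds, with larger constants, on the leaves through $\phi_{-t}\Omega$ for $0\le t\le T$. The union of these leaves contains a weak unstable leaf, so it is dense. A second application of Arzelà–Ascoli gives $z\in C_u^\infty$. Journé's lemma now shows that $r^s$ is smooth. ∎

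### The volume-preserving case

Here the integrals of $V\lambda=\operatorname{div}F$ over orbit segments are bounded. So (14) and (16) give $W_t\asymp J_t^{-2}$.

Suppose that $r^s$ is twice differentiable at $x$. Then the second-order Taylor polynomial of $s\mapsto z(x+s)$ satisfies the hypothesis of Lemma 9, and $\mathcal F^s$ is smooth. This proves (b).

### The dissipative case

By (14), $\chi^u(\gamma)-\chi^s(\gamma)=\int_\gamma V\lambda$. For a dissipative transitive Anosov flow the entropy production is strictly positive ([R]; see [P, §6.3]). That is, $V\lambda$ has negative mean for the SRB measure. It likewise has positive mean for the SRB measure of the reversed flow. Approximating both measures by closed orbits gives $\nu_s,\nu_u<1$. Both numbers are positive by uniform hyperbolicity.

**No higher regularity.** Suppose that $r^s$ is $C^{1,\nu}$ on a non-empty open set $O$, where $\nu_s<\nu\le1$. Choose a closed orbit with $\chi^s/\chi^u<\nu$. By transitivity and shadowing, there are closed orbits that visit $O$ and spend all but an arbitrarily small fraction of their period following this orbit. So some closed orbit $\gamma$ through a point $x\in O$ has $\chi^s(\gamma)/\chi^u(\gamma)<\nu$.

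By (16),
$$W_t(x)\asymp J_t(x)^{-1-\chi^s(\gamma)/\chi^u(\gamma)}.$$
The first-order Taylor polynomial of $s\mapsto z(x+s)$ has error $O(|s|^{1+\nu})$. So Lemma 9 applies and $\mathcal F^s$ is smooth, contrary to the assumption.

**Regularity at the critical exponent.** Let $\nu=\nu_s$. The Hölder function $r^s+\nu r^u$ has non-positive integral over every closed orbit. Every orbit segment is shadowed by part of a closed orbit whose period exceeds the length of the segment by a bounded amount. So the integrals of this function over orbit segments are bounded above. By (16),
$$W_t\le CJ_t^{-1-\nu}.$$

Iterating (15) gives $z=\sum_{j\ge0}z_j$, where $z_j=W_j\cdot B_1\circ\phi_j$. There is $\kappa<1$ such that $J_i\le C\kappa^{j-i}J_j$ for $i\le j$. The functions $\log J_j$ and $\log W_j$ are Birkhoff sums of functions in $C_u^\infty$. So (13) gives
$$|E\log J_j|+|E\log W_j|\le CJ_j,\qquad|E^2\log W_j|\le CJ_j^2 .$$
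Consequently
$$|Ez_j|\le CW_jJ_j\le CJ_j^{-\nu},\qquad|E^2z_j|\le CW_jJ_j^2\le CJ_j^{1-\nu}.$$

Let $I$ be a strong unstable segment of length $\delta\le1$. Let $N$ be the largest integer such that $\phi_jI$ has length at most $1$ for all integers $0\le j\le N$. By bounded distortion, $J_N\asymp\delta^{-1}$ on $I$. Since $0<\nu<1$, summing two geometric series gives
$$\operatorname{osc}_I(Ez)\le C\delta\sum_{j\le N}\sup_IJ_j^{1-\nu}+C\sum_{j>N}\sup_IJ_j^{-\nu}\le C\delta^\nu .$$
Thus $z$ is uniformly $C^{1,\nu}$ along strong unstable leaves. By Journé's lemma, $r^s\in C^{1,\nu}$. This proves (a).

The last assertion of Theorem 4 follows from (a) in the dissipative case. In the volume-preserving case it follows from (b) and Rademacher's theorem. ∎

**Remark 10.** Regularity of a foliation is sometimes measured by a foliated atlas rather than by the tangent bundle. The negative assertions of Theorems 1 and 4(a) also hold in that sense.

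Indeed, with a $C^{1,\nu}$ atlas the local leaves are graphs $x\mapsto G(x,y)$, where $G\in C^{1,\nu}$ and $\partial_yG\ne0$. All $x$-derivatives of $G$ are bounded, because the leaves are uniformly smooth. After localisation, the Littlewood–Paley pieces of $G$ satisfy $\|G_j\|_\infty\le C2^{-j(1+\nu)}$ and $\|\partial_x^NG_j\|_\infty\le C_N$. Interpolation gives
$$\|\partial_xG_j\|_\infty\le C_N2^{-j(1+\nu)(1-1/N)} .$$
So the tangent bundle is $C^{1,\nu'}$ for every $\nu'<\nu$. If $\nu>\nu_*$, Theorem 4(a) then shows that the foliation is smooth. The flows in Theorem 1 are dissipative, so they have no $C^2$ weak foliation in either sense.
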